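# The Barraud–Cornea spectral sequence without corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barraud and Cornea attached to a pair of Lagrangians a spectral sequence built from Floer moduli spaces of all dimensions. For Hamiltonian isotopic pairs they identified it with the Serre spectral sequence of the path fibration. Their proof, like the later treatments, first shows that the compactified moduli spaces are manifolds with corners. We remove this step by choosing the required chains in small neighbourhoods of the moduli spaces. Trajectories with two or more breaks can then be ignored for dimension reasons, and Floer's gluing at a single break suffices. We also show that one clause of the theorem is false as stated in the arXiv version, and we prove a corrected form of it.

## 1. Introduction

Let $(M,\omega)$ be a symplectic manifold that is closed or convex at infinity. Let $L,L'$ be closed, connected, transverse Lagrangians with
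$$\pi_1(L)=\pi_1(L')=0,\qquad \omega|_{\pi_2(M)}=c_1|_{\pi_2(M)}=0 .$$
Fix a component $\eta$ of the space of paths from $L$ to $L'$, and let $I$ be the set of intersection points in $\eta$. Grade $I$ so that the relative Maslov index is $\mu(x,y)=|x|-|y|$. Let $\mathcal M(x,y)$ be the space of nonconstant $J$-holomorphic strips from $x$ to $y$, modulo translation. Coefficients are always $\mathbb F=\mathbb Z/2$.

**Theorem A.** *For every regular $J$ there is a spectral sequence $(EF^r_{p,q}(L,L';\eta),d^r)$, $r\ge1$, with the following properties.*

**(a)** *Let $\phi$ be a Hamiltonian isotopy with $\phi_1L'$ transverse to $L$. For any regular almost complex structures, $EF(L,L';\eta)$ and $EF(L,\phi_1L';\phi_1\eta)$ are isomorphic from the second page on, up to a translation of $p$.*

**(b)** *$EF^1_{p,q}\cong CF_p(L,L';\eta)\otimes H_q(\Omega L)$ and $EF^2_{p,q}\cong HF_p(L,L';\eta)\otimes H_q(\Omega L)$.*

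**(c)** *Suppose $d^r\ne0$. Then:*

1. *There are $x,y\in I$ with $\mu(x,y)=r$ that are joined by a zigzag of strips. This means a sequence $x=x_0,\dots,x_k=y$ with $|y|\le|x_i|\le|x|$ and a strip, in one direction or the other, between any two consecutive terms.*
2. *There is a strip whose index lies between $\min(r,2)$ and $r$.*
3. *If $d^1=\dots=d^{r-1}=0$, there is a strip of index exactly $r$.*

**(d)** *Suppose $L'=\phi_1L$ for a Hamiltonian isotopy $\phi$, and $\eta=\eta_0$ is the component of the paths $t\mapsto\phi_t(q)$, $q\in L$. From the second page on, and up to translation, $EF$ is the Serre spectral sequence of $\Omega L\to PL\to L$.*

This is Theorem 1.1 of Barraud and Cornea [BC], with one difference. In the arXiv version of [BC] (revised January 27, 2006), clause (c) reads:

> $(\mathrm c_=)$ If $d^r\neq0$, there are $x,y$ with $\mu(x,y)=r$ and $\mathcal M(x,y)\ne\emptyset$.

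I do not prove $(\mathrm c_=)$, because it is false.

**Theorem B.** *There are a closed simply connected manifold $L$ and a Lagrangian $L'\subset T^*L$, Hamiltonian isotopic and transverse to the zero section, with the following properties. The Serre spectral sequence of $PL\to L$ has $d^3\neq0$, but for no $J$ is there a strip of index $3$. Hence no spectral sequence satisfies both $(\mathrm c_=)$ and (d).*

I recall that the clause also appears in print with $\mu(x,y)\le r$, although I have not checked the journal text. That form is contained in (c2), and I claim no novelty for it.

### Previous proofs

The construction needs chains $s_{xy}$ that represent the moduli spaces and satisfy $\partial s_{xy}=\sum_z s_{xz}s_{zy}$. The proof in [BC] rests on two structure theorems.

* The compactified Floer moduli spaces are manifolds with corners [BC, Appendix A]. This requires gluing at arbitrarily many breaks at once, with charts that extend continuously to all faces.
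* The blown-up unstable manifolds of a Morse function are manifolds with boundary, and in fact discs [BC, §2.4.6].

The later treatments known to me keep this foundation. Charette [Ch] extends the Morse-theoretic part to all fibrations, quoting the second theorem. Barraud, Damian, Humilière and Oancea develop the theory over $\mathbb Z$ with general coefficients [BDHO1], and in the Floer case they quote the first theorem [BDHO2, §3.3]. Rezchikov [Re] also works with manifolds with corners. Calle and Liu [CL] recover a manifold's homotopy type from a Morse flow category whose morphism spaces are locally contractible, which concerns only the Morse side.

### What is new

The proof below uses neither structure theorem. They are replaced by the elementary topology of §3, whose result is applied three times: to strips, to continuation solutions, and to half gradient lines. Nothing is needed about how the strata of codimension at least two fit together. The only analysis used is the classical theory listed in §2, which [BC] also uses. Theorem B is, as far as I know, also new.

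The enriched complex, the parametrization by action and the form of the comparison maps are due to Barraud and Cornea. Using paths between generators instead of collapsing an arc follows [Ch]. The flow systems of §3 are a weak form of the flow categories of [CJS]. Discarding a set of codimension two by passing to a neighbourhood is an idea from the theory of pseudocycles; see [Zi].

## 2. Classical input

### Floer theory

We first fix notation for continuation. Let $\phi$ be as in (a). After a cutoff we may assume it is compactly supported. Put $L''=\phi_1L'$, let $I''$ be the set of generators in the component $\phi_1\eta$, and let $J''$ be regular for $(L,L'')$.

The substitution $u(s,t)=\phi_t^{-1}v(s,t)$ turns $J''$-strips $v$ for $(L,L'')$ into solutions of Floer's equation for $(L,L')$ with data $(H,J')$, where $H$ generates $\phi_t^{-1}$. It preserves the action up to a constant.

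Add a constant to $H$ so that $H<0$. As in [FH], choose a regular homotopy $(H_s,J_s)$ from $(0,J)$ to $(H,J')$ with $\partial_sH_s\le0$. Along a solution $u$ of the continuation equation, the action $\mathcal A_{H_s}(u(s,\cdot))$ is then nonincreasing. For $x\in I$ and $y\in I''$, write $\mathcal M(x,y)$ for the space of these solutions.

We use the following results of Floer. See [F1, F2, F3] and the textbook [Oh] for (A1)–(A4), and [F4] for (A5).

**(A1) Regularity.** The strip space $\mathcal M(x,y)$ is a manifold of dimension $|x|-|y|-1$. After a translation of the grading of $I''$, the continuation space $\mathcal M(x,y)$ is a manifold of dimension $|x|-|y|$. Along a nonconstant strip the action has strictly negative derivative.

**(A2) Compactness.** The possibly broken trajectories from $x$ to $y$ form a compact metrizable space in the Gromov topology. Convergence means that suitable translates converge in $C^\infty_{\rm loc}$ to the pieces of the limit, while in between and at the ends the paths $u_n(s,\cdot)$ stay uniformly close to the corresponding generators.

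**(A3) Gluing at one break** ([F1, §4]; see also [F3, Proposition 2d.1]). A once-broken trajectory has a neighbourhood homeomorphic to $U\times[0,1)$. Here $U\times\{0\}$ is an open subset of $\mathcal M(x,z)\times\mathcal M(z,y)$, and $U\times(0,1)$ consists of unbroken trajectories.

The two pieces may have any index. This is the classical case of gluing. As explained at the start of [BC, Appendix A], the further difficulty addressed there begins with two breaks.

**(A4) Invariance.** Counting zero-dimensional strip spaces defines the Floer differential. Counting zero-dimensional continuation spaces defines a quasi-isomorphism of Floer complexes.

**(A5) Small graphs.** Let $(f,g)$ be a Morse–Smale pair on $L$, and let $\lambda>0$ be small. Let $\psi_t$ be a Hamiltonian isotopy which, in a Weinstein neighbourhood, moves $q\in L$ to $(q,-t\lambda\,df_q)$, with the sign conventions of [BC]. There is a regular $J$ for $(L,\psi_1L)$ whose strips are exactly the maps $\psi_t(\gamma(s))$, where $\gamma$ is a negative gradient line of $\lambda f$. The Maslov index is the difference of Morse indices. The path $t\mapsto\psi_t(q)$ has action $\lambda f(q)$, up to a constant.

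### Topology

Chains are normalized cubical singular chains, so the cross product is strictly associative. We use three textbook facts.

**(T1)** Let $K$ be a compact subset of an $m$-manifold $U$. There is a unique class in $H_m(U,U\setminus K)$ that restricts to the generator of local homology at each point of $K$ [Ha, Lemma 3.27]. The cross product of two local generators is a local generator.

**(T2)** Let $K$ be a compact subset of an $m$-manifold with boundary $W$. There is an $m$-chain $t$ in $W$ with $\partial t=b+e$, where $b$ lies in $\partial W$ and $e$ lies in $W\setminus K$, such that:

* $t$ is a local generator of $W$ at each point of $K\setminus\partial W$;
* $b$ is a local generator of $\partial W$ at each point of $K\cap\partial W$.

This is the formula $\partial[W]=[\partial W]$ for locally finite chains. One takes a locally finite fundamental chain and keeps the cubes that meet $K$.

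**(T3)** A compact metric space that is a finite union of manifolds of dimension $<k$ has covering dimension $<k$. So it has finite closed covers of arbitrarily small mesh in which no $k+1$ members meet [HW, Theorems III 2 and V 1].

## 3. Coherent chains in neighbourhoods

A **flow system** consists of the following data:

* a finite graded set $I$;
* convex subsets $P(x,y)$ of normed spaces, possibly empty, with associative products $P(x,z)\times P(z,y)\to P(x,y)$ satisfying
$$\|ab-a'b'\|=\max(\|a-a'\|,\|b-b'\|);\tag{1}$$
* subsets $\mathcal M(x,y)\subset P(x,y)$.

Let $X=X(x,y)$ be the union of all the *strata* $\mathcal M(x,z_1)\mathcal M(z_1,z_2)\cdots\mathcal M(z_k,y)$, $k\ge0$. Let $Y=Y(x,y)$ be the union of those with $k\ge1$, and $Z=Z(x,y)$ the union of those with $k\ge2$. Put $m=|x|-|y|-1$. We require:

**(F1)** $X$ is compact and its strata are disjoint.

**(F2)** $W=X\setminus Z$ is a topological $m$-manifold with interior $\mathcal M(x,y)$ and boundary $Y\setminus Z$. It is empty if $m<0$.

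In our examples, $P(x,y)$ is a space of paths of fixed length in a normed space, with the sup norm, and the product is concatenation.

The sets $Y$ and $Z$ are compact, being finite unions of products of sets $X(\cdot,\cdot)$. A stratum with $k$ breaks is a manifold of dimension $m-k$. By (T3), $Z$ is empty or has dimension at most $m-2$.

For $A\subset P(x,y)$, let $A^\varepsilon$ be its open $\varepsilon$-neighbourhood in $P(x,y)$. By (1), $A^\varepsilon B^\varepsilon\subset(AB)^\varepsilon$.

The set $X\setminus Y^\varepsilon$ is a compact subset of the manifold $\mathcal M(x,y)$. Its class from (T1) has an image
$$[X]_\varepsilon\in H_m(X^\varepsilon,Y^\varepsilon).$$
For $\delta\le\varepsilon$, inclusion sends $[X]_\delta$ to $[X]_\varepsilon$.

**Lemma 1.** *For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that every $(m-1)$-cycle in $Z^\delta$ bounds in $Z^\varepsilon$.*

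*Proof.* We may assume $Z\ne\emptyset$. Cover $Z$ by finitely many nonempty compact subsets $A_i$ of diameter $<\varepsilon/3$, no $m$ of which meet. By compactness there is $\delta<\varepsilon/3$ such that no $m$ of the sets $A_i^\delta$ meet. These sets cover $Z^\delta$, and their nerve $\mathcal N$ has dimension at most $m-2$.

Choose points $a_i\in A_i$ and a partition of unity $(\chi_i)$ subordinate to this cover. For $p\in Z^\delta$, the ball of radius $2\varepsilon/3$ about $p$ in $P(x,y)$ is convex, lies in $Z^\varepsilon$, and contains each $a_i$ with $p\in A_i^\delta$. So the inclusion $Z^\delta\to Z^\varepsilon$ is linearly homotopic to the map $p\mapsto\sum\chi_i(p)a_i$, which factors as $Z^\delta\to\mathcal N\to Z^\varepsilon$. Finally, $H_{m-1}(\mathcal N)=0$. ∎

**Lemma 2.** *For every $\delta>0$,*
$$\partial[X(x,y)]_\delta=\sum_z[X(x,z)]_\delta\cdot[X(z,y)]_\delta\quad\text{in }H_{m-1}(Y^\delta,Z^\delta).$$

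*Proof.* The set $K=X\setminus Z^\delta$ is compact and lies in $W$. We show that both sides are the image of the class (T1) in $H_{m-1}(\partial W,\partial W\setminus K)$.

Take $t,b,e$ from (T2). The chain $\partial t$ lies in $Y^\delta$, and $t$ is a local generator at each point of $X\setminus Y^\delta$. Excising $\partial W$ and using uniqueness in (T1), we see that $t$ represents $[X]_\delta$. Since $e$ lies in $Z^\delta$, the left side is the image of $[b]$, which is the class (T1).

For the right side, note that $\partial W$ is the topological disjoint union of the sets $\mathcal M(x,z)\mathcal M(z,y)$. Indeed, each of them equals $W\cap X(x,z)X(z,y)$ and so is closed in $\partial W$. If a point $uv$ of such a set lies in $K$, then $u\notin Y(x,z)^\delta$ and $v\notin Y(z,y)^\delta$, by (1). So the sum of the products of the classes (T1) defines a class in $H_{m-1}(\partial W,\partial W\setminus K)$ that is a local generator at each point of $K\cap\partial W$. Uniqueness in (T1) finishes the proof. ∎

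Call a set $S\subset I\times I$ *closed* if $(x,y)\in S$ and $X(x,z)X(z,y)\neq\emptyset$ imply $(x,z),(z,y)\in S$. An **$\varepsilon$-system on $S$** is a family of chains $s_{xy}\in C_m(X(x,y)^\varepsilon)$, for $(x,y)\in S$, such that $s_{xy}$ represents $[X(x,y)]_\varepsilon$ and
$$\partial s_{xy}=\sum_z s_{xz}s_{zy}.\tag{2}$$
The sum runs over the $z$ with $X(x,z)X(z,y)\ne\emptyset$. When $S=I\times I$ we simply say *$\varepsilon$-system*. A $\delta$-system is an $\varepsilon$-system for every $\varepsilon\ge\delta$.

**Proposition 3.** *Let $S$ be closed and let $\varepsilon>0$. There is $\delta\in(0,\varepsilon]$ such that every $\delta$-system on $S$ extends to an $\varepsilon$-system. In particular, taking $S=\emptyset$, $\varepsilon$-systems exist for all $\varepsilon$.*

*Proof.* There are finitely many pairs. So it suffices to extend over one pair $(x,y)\notin S$ with $m$ minimal, and then to choose the successive values of $\delta$ backwards. All factors of such a pair lie in $S$. Take $\delta$ from Lemma 1.

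The chain $c=\sum_z s_{xz}s_{zy}$ lies in $Y^\delta$. It is a cycle, because by (2) each triple product occurs twice in $\partial c$. Let $t$ be any chain representing $[X]_\delta$. By Lemma 2,
$$\partial t+c=\partial b+e$$
for some chain $b$ in $Y^\delta$ and some chain $e$ in $Z^\delta$. Then $e$ is a cycle. By Lemma 1, $e=\partial b'$ with $b'$ in $Z^\varepsilon$.

Put $s_{xy}=t+b+b'$. This chain represents $[X]_\varepsilon$ and has boundary $c$. ∎

## 4. The spectral sequence, and parts (b) and (c)

### Strips form a flow system

Fix once and for all an embedding $M\subset\mathbb R^N$ and a retraction $\rho$ of an $\varepsilon_0$-neighbourhood of $L$ in $\mathbb R^N$ onto $L$. Let $B=C^0([0,1],\mathbb R^N)$, and view each $x\in I$ as a constant element of $B$.

If $\mathcal A(x)>\mathcal A(y)$, let $P(x,y)$ be the affine space of continuous paths $[0,\mathcal A(x)-\mathcal A(y)]\to B$ from $x$ to $y$. Otherwise let it be empty.

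A strip $u$ gives a curve $s\mapsto u(s,\cdot)$ in $B$. Reparametrized by the decrease of the action, it becomes an element of $P(x,y)$. A broken strip gives the concatenation of the paths of its pieces.

This assignment is injective. The breaks occur exactly where the path meets $I$. The equation $\frac{d}{ds}\mathcal A=-\|\partial_tu\|^2_{L^2}$ recovers the parameter $s$ on each piece, up to translation.

It is also continuous. Away from the action levels of the breaks and ends, this follows from $C^\infty_{\rm loc}$ convergence and the strict monotonicity in (A1). Near those levels it follows from the last clause of (A2).

By compactness, the assignment identifies the Gromov compactification with $X(x,y)$. Thus (A1)–(A3) give (F1) and (F2).

### The complex

Take an $\varepsilon$-system with $\varepsilon\le\varepsilon_0$. Each $\gamma\in X(x,y)^\varepsilon$ has a *trace*
$$\tau(\gamma):a\mapsto\rho\big(\gamma(a)(0)\big),$$
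which is a Moore path in $L$ from $x$ to $y$. The trace of a strip is its boundary curve on $L$. The map $\tau$ is continuous and preserves concatenation. So the chains $a_{xy}=\tau_*s_{xy}$ satisfy
$$\partial a_{xy}=\sum_z a_{xz}a_{zy},\qquad a_{xy}=0\ \text{ if }X(x,y)=\emptyset.\tag{3}$$

Fix a base point $*\in L$, and let $\Omega_x$ be the space of Moore paths in $L$ from $*$ to $x$. Define
$$C=\bigoplus_{x\in I}C_*(\Omega_x)\,x,\qquad D(\alpha x)=(\partial\alpha)x+\sum_y(\alpha a_{xy})\,y .$$
By (3), $D^2=0$. Let $F_p\subset C$ be the sum of the terms with $|x|\le p$. This is a finite filtration by subcomplexes, and $EF$ is its spectral sequence. In §5 we fix how small $\varepsilon$ should be. Parts (b) and (c) hold for every $\varepsilon\le\varepsilon_0$.

### Proof of (b)

We have $EF^1_{p,q}=\bigoplus_{|x|=p}H_q(\Omega_x)$. Since $L$ is simply connected, concatenation with any path from $*$ to $x$ gives the same isomorphism $H_*(\Omega L)\cong H_*(\Omega_x)$. Under these isomorphisms, concatenation with any path from $x$ to $y$ is the identity.

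If $|x|-|y|=1$, then $a_{xy}$ is homologous to the sum of the traces of the finitely many strips from $x$ to $y$. Hence $d^1$ is the Floer differential tensored with the identity of $H_*(\Omega L)$. ∎

### Proof of (c)

**(1)** Suppose $d^r$ is nonzero on column $p$. Form the graph whose vertices are the generators with $p-r\le|x|\le p$, two of them being adjacent if a strip joins them. If $a_{xy}\ne0$, a broken strip runs from $x$ to $y$ through generators of intermediate degrees. So $F_p/F_{p-r-1}$ is a direct sum of subcomplexes, one for each component of the graph.

Suppose no component has generators in both degrees $p$ and $p-r$. Represent a class in $EF^r_{p,*}$ by $c\in F_p$ with $Dc\in F_{p-r}$. Let $c'$ be the part of $c$ carried by the components that meet degree $p$. Then $c-c'\in F_{p-1}$ and $Dc'\in F_{p-r-1}$. Hence $d^r[c]=d^r[c']=0$ for every class, a contradiction.

**(2)** Every strip in the zigzag has index between $1$ and $r$. If $r\ge2$ and all have index $1$, then two consecutive steps go down. By (A3), they glue to a strip of index $2$.

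**(3)** Here $EF^r=EF^1$, so $d^r$ is nonzero on $H_*(\Omega_x)x$ for some $x$. The generator $x$ and the generators $y$ with $X(x,y)\ne\emptyset$ span a subcomplex of $C$.

The first page of this subcomplex injects into $EF^1$. Inductively, its differentials $d^1,\dots,d^{r-1}$ vanish and its $r$-th page injects into $EF^r$. It must therefore contain a generator $y$ of degree $|x|-r$. Applying (A3) to one break at a time turns a point of $X(x,y)$ into a point of $\mathcal M(x,y)$. ∎

## 5. Invariance: part (a)

**Proposition 4.** *Given the data $(L',\eta,J)$ and $(L'',\phi_1\eta,J'')$ of §2, there is $\delta\in(0,\varepsilon_0]$ such that any $\delta$-systems for the two sets of data give spectral sequences that are isomorphic from the second page on, up to translation.*

*Proof.* We build one flow system on $I\sqcup I''$, with the degrees in $I$ raised by $1$. Its paths lie in $\mathbb R\times B$, with the maximum norm.

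Place $x\in I$ at $(0,x)$, with level $\ell(x)=\mathcal A(x)$. Place $y\in I''$ at $(1,y)$, with level $\ell(y)=\mathcal A_H(t\mapsto\phi_t^{-1}y)-1$. Define the path spaces as in §4, using $\ell$ in place of the action. The two flow systems of strips lie in $\{0\}\times B$ and $\{1\}\times B$.

Fix an increasing diffeomorphism $\kappa:\mathbb R\to(0,1)$. To a continuation solution $u$ assign the curve
$$s\longmapsto\big(\kappa(s),\ t\mapsto\phi_{\kappa(s)t}(u(s,t))\big).$$
It runs from $(0,x)$ to $(1,y)$. Reparametrize it by the decrease of $\mathcal A_{H_s}(u(s,\cdot))-\kappa(s)$, a function with strictly negative derivative.

The first coordinate records $s$, so this curve determines $u$. Continuity on broken trajectories follows from (A2) as in §4. Thus (A1)–(A3) again give a flow system. Traces are defined using the $B$-coordinate. Since $\phi_0=\mathrm{id}$, the trace of $u$ is its boundary curve on $L$.

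No trajectory runs from $I''$ to $I$, so $S=(I\times I)\cup(I''\times I'')$ is closed. Take $\delta$ from Proposition 3 with $\varepsilon=\varepsilon_0$. Two given $\delta$-systems together form a $\delta$-system on $S$. Extend it and take traces.

This gives chains $a_{xy}$ for $x\in I$ and $y\in I''$, of degree $|x|-|y|$ in the original gradings. Equation (3) for these pairs says exactly that
$$\Psi:C\to C'',\qquad \Psi(\alpha x)=\sum_{y\in I''}(\alpha a_{xy})\,y$$
is a chain map. It preserves the filtrations, because $a_{xy}=0$ when $|y|>|x|$.

As in the proof of (b), $\Psi$ acts on the first page as Floer's continuation map tensored with the identity. By (A4), it is an isomorphism on the second page, and hence on all later pages. ∎

Apply Proposition 4 with $\phi=\mathrm{id}$ and $J''=J$, and call the resulting number $\delta_0(L',\eta,J)$. **We define $EF(L,L';\eta)$ using any $\delta_0$-system.** From the second page on, the choice does not matter.

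To prove (a), compute both spectral sequences with $\varepsilon$-systems, where $\varepsilon$ is smaller than the two numbers $\delta_0$ and the number $\delta$ of Proposition 4. ∎

**Remark** (not used in the proof). This is the invariant of Barraud and Cornea. Their representing chain systems are $\varepsilon$-systems for every $\varepsilon$. For such a system, collapsing an arc through $*$ and the generators gives a filtered map from $C$ to their complex, and this map is an isomorphism on the first page.

## 6. The Serre spectral sequence: part (d)

Choose a Morse–Smale pair $(f,g)$ on $L$ such that $f(x)=\operatorname{ind}x$ at each critical point and $g$ is Euclidean in Morse charts [Sm]. Take $\lambda$, $\psi$ and $J$ from (A5).

The isotopy $\phi_t\psi_t^{-1}$ carries $(\psi_1L,\eta_0)$ to $(L',\eta_0)$. So by (a) we may assume $L'=\psi_1L$, with $|x|=\operatorname{ind}x$.

Identify $L$ with a subset of $B$ by $q\mapsto(t\mapsto\psi_t(q))$. By (A5), the flow system of §4 consists of the negative gradient lines, parametrized by the decrease of $\lambda f$.

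### Adding half gradient lines

Add an object $\infty$ of degree $-1$. Let $P(\infty,\cdot)$ be empty. Let $P(x,\infty)$ be the affine space of paths $[0,\lambda(f(x)+1)]\to B$ that start at $x$ and have a free endpoint.

For $q\in W^u(x)$, let $\gamma_q\in P(x,\infty)$ follow the gradient line from $x$ to $q$ and then stay at $q$. Put
$$\mathcal M(x,\infty)=\{\gamma_q:q\in W^u(x)\}.$$

**Lemma 5.** *This is a flow system.*

*Proof.* **(F1).** The strata are distinguished by the critical points that a path visits. Since $|\nabla f|^2\ge \mathrm{const}\cdot\operatorname{dist}(f,\mathbb Z)$, the speeds of our paths are bounded by a single integrable function of the parameter. So the paths are equicontinuous. A uniform limit solves the reparametrized gradient equation away from critical points, until it stops. By Arzelà–Ascoli, $X(x,\infty)$ is compact.

The only element of $X(x,\infty)$ that ends at a point $q\in W^u(x)$ is $\gamma_q$. By compactness, the endpoint map is therefore a homeomorphism $\mathcal M(x,\infty)\to W^u(x)$.

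**(F2).** We write down the usual chart (compare [We]) at a point $u\gamma_q$, with $u\in\mathcal M(x,y)$ and $q\in W^u(y)$. Take a Morse chart $\{|v|\le c,\ |w|\le c\}$ at $y$, in which the flow is $(e^{-t}v,e^tw)$.

Moving endpoints backwards along the flow for a fixed time is a continuous bijection of $X(x,\infty)$ that preserves strata. It is therefore a homeomorphism, and we may assume $q=(0,w_0)$ with $|w_0|<c$.

By the Morse–Smale condition, near the point where $u$ enters the chart, $W^u(x)\cap\{|v|=c\}$ has a parametrization
$$(u',w)\mapsto(G(u',w),w).$$
Here $u'$ is near $u$ in $\mathcal M(x,y)$, $w$ is near $0$, and $(G(u',0),0)$ is the entry point of $u'$.

For $w$ near $w_0$ and small $\theta>0$, the point $(G(u',\theta w),\theta w)$ flows in time $-\log\theta$ to $(\theta G(u',\theta w),w)$. Define
$$(u',w,\theta)\longmapsto\begin{cases}\gamma_{(\theta G(u',\theta w),\,w)}&\text{if }\theta>0,\\ u'\gamma_{(0,w)}&\text{if }\theta=0.\end{cases}$$
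Each of these paths is determined by its entry point and its endpoint, so the map is continuous by compactness. Conversely, for any path near $u\gamma_q$, the endpoint gives $w$ and $\theta=|v|/c$, and the entry point gives $u'$. This is a continuous inverse. ∎

### The comparison map

Take an $\varepsilon$-system for the enlarged flow system, with $\varepsilon\le\delta_0$. Its restriction to $I$ defines $C$ and $EF$. The traces $a_{x\infty}$ are chains of paths in $L$ that start at $x$. Let $PL$ be the space of Moore paths that start at $*$. By (3),
$$\xi:C\to C_*(PL),\qquad \xi(\alpha x)=\alpha\,a_{x\infty}$$
is a chain map.

Let $L_p=\{f\le p+\frac12\}$, and let $E_p\subset PL$ consist of the paths that end in $L_p$. The filtration $(L_p)$ is homotopy equivalent to a skeletal filtration [Mi, §3]. So the subcomplexes $C_*(E_p)$ give the Serre spectral sequence.

Let $|x|=p$. Paths in $X(x,\infty)$ end in $\{f\le p\}$, and paths in $Y(x,\infty)$ end in $\{f\le p-1\}$. Choose $\varepsilon$ so small that, for every $x$, traces from $X(x,\infty)^\varepsilon$ end in $L_p$ and traces from $Y(x,\infty)^\varepsilon$ end in $L_{p-1}$. Then $\xi$ preserves the filtrations.

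We show that $\xi$ is an isomorphism on the first page. Let $D_x=W^u(x)\cap\{f\ge p-\frac12\}$, a closed $p$-disc. The space $L_p$ deformation retracts onto $L_{p-1}\cup\bigcup_{|x|=p}D_x$ [Mi, §3]. The map
$$\Omega_x\times D_x\to PL|_{D_x},\qquad(\alpha,q)\mapsto\alpha\gamma_q$$
covers the identity and is a homotopy equivalence on each fibre. By excision and the Künneth formula, these maps induce an isomorphism
$$\bigoplus_{|x|=p}H_k(\Omega_x)\otimes H_p(D_x,\partial D_x)\ \xrightarrow{\ \cong\ }\ H_{p+k}(E_p,E_{p-1}).\tag{4}$$

Consider the class of $a_{x\infty}$ among the paths from $x$ to $L_p$, relative to those that end in $L_{p-1}$. By the definition of $[X(x,\infty)]_\varepsilon$, it is the image under $q\mapsto\gamma_q$ of a class in
$$H_p\big(W^u(x),W^u(x)\cap L_{p-1}\big)=H_p(D_x,\partial D_x)=\mathbb F .$$
That class is a local generator at $x$, so it is the nonzero element.

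Hence the map induced by $\xi$ on the first page is precisely (4). So $\xi$ is an isomorphism on every page. This proves (d) and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

This section is independent of the proof of Theorem A.

The argument for $(\mathrm c_=)$ in [BC, Proposition 2.7] infers from $d^r\ne0$ that some coefficient $a_{xy}$ with $\mu(x,y)=r$ is nonzero. To see why this can fail, take generators $x,z,y,w$ of degrees $9,8,7,6$ over $\mathbb F[u]$, where $|u|=1$, and set
$$Dx=uy,\qquad Dz=y+uw .$$
Then $D(x+uz)=u^2w$. So $d^3\neq0$, although no coefficient joins $x$ to $w$. We realize this pattern on a closed manifold.

**Step 1: a cell complex.** Let $Q$ be a CW complex that contains $S^2$ and has a given retraction onto it. Let $\widetilde Q\to Q$ be the pullback of $PS^2\to S^2$. Then $h(Q)=H_*(\widetilde Q,PS^2)$ is a module over $H_*(\Omega S^2)=\mathbb F[u]$, where $|u|=1$.

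A map $\alpha:S^{k-1}\to\widetilde Q$ determines a complex $Q'=Q\cup e^k$, an extension of the retraction, and a section over the new cell that extends $\alpha$. Acting on this section by $\Omega S^2$ trivializes the fibration over the cell, up to fibre homotopy. So $H_*(\widetilde Q',\widetilde Q)$ is a free $\mathbb F[u]$-module on one generator of degree $k$, whose boundary is $[\alpha]\in h(Q)$.

Take $Q=S^2\vee S^6\vee S^7$, with the retraction that collapses $S^6\vee S^7$. Then
$$\widetilde Q\simeq(\Omega S^2)_+\wedge(S^6\vee S^7),\qquad h(Q)=\mathbb F[u]w\oplus\mathbb F[u]y,\qquad |w|=6,\quad |y|=7 .$$
The class $u$ is represented by a circle, and $S^1_+\wedge S^k\simeq S^k\vee S^{k+1}$. So $y$, $uw$ and $uy$ are represented by spheres. The sphere for $uy$ can be chosen over $S^2\vee S^7$.

Attach a $9$-cell along this sphere and an $8$-cell along a sphere representing $y+uw$. Call the result $K$. The elements $uy$ and $y+uw$ are linearly independent over $\mathbb F[u]$, so the long exact sequence gives
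$$h(K)=\big(\mathbb F[u]w\oplus\mathbb F[u]y\big)/(uy,\ y+uw)\cong\big(\mathbb F[u]/u^2\big)\,w .$$
In particular $h_8(K)=0$. In the cellular complex of $K$, the $8$-cell cancels the $7$-cell. So $H_*(K)$ is $\mathbb F$ in degrees $0,2,6,9$ and zero otherwise.

**Step 2: $d^3\ne0$ for $K$.** The relative Serre spectral sequence
$$H_*(K,S^2)\otimes\mathbb F[u]\Rightarrow h(K)$$
has only the columns $6$ and $9$. Since $h_8(K)=0$, its differential $d^3:E^3_{9,0}\to E^3_{6,2}$ is nonzero.

In the spectral sequence of $PK\to K$, the generator of $H_9(K)$ survives to the third page, because $H_7(K)=0$. The natural map $PK\to\widetilde K$ over $K$ sends it to the generator of $E^3_{9,0}$ above. So $d^3:E^3_{9,0}\to E^3_{6,2}$ is also nonzero for $PK\to K$.

**Step 3: a closed manifold.** The cells of $K$ can be attached in the order $0,2,7,9,6,8$ of dimensions. We build a parallelizable $22$-dimensional handlebody $V\simeq K$ with one handle for each cell, in that order.

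This is the standard thickening construction (compare [KM, §5]). Let $V'$ be the part already built, and let $k\le9$ be the dimension of the next cell.

* The pair $(V',\partial V')$ is $12$-connected. So, by general position, the attaching map is homotopic to an embedding $S^{k-1}\subset\partial V'$.
* Its normal bundle is stably trivial and has rank $22-k>k-1$, so it is trivial.
* The map $\pi_{k-1}SO(22-k)\to\pi_{k-1}SO(22)$ is onto. So the framing can be chosen to keep the handlebody parallelizable.

Let $L$ be the double of $V$. It has a Morse function $f$ whose critical points, listed by increasing critical value, have indices
$$0,\ 2,\ 7,\ 9,\ 6,\ 8,\ 14,\ 16,\ 13,\ 15,\ 20,\ 22 .$$
So $L$ is connected and simply connected, and the pair $(L,V)$ is $12$-connected.

The map $K\simeq V\to L$ therefore induces an isomorphism on the groups $E^2_{p,q}$ of the path fibrations for $p\le11$ and $q\le10$. It follows that it induces an isomorphism on $E^3_{9,0}$ and on $E^3_{6,2}$. Hence $d^3\ne0$ for $PL\to L$.

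**Step 4: there is no strip of index 3.** Let $M=T^*L$, and let $L'$ be the graph of $-\lambda\,df$. All hypotheses of §1 hold. The intersection points are the critical points of $f$, and $\mu(x,y)=\operatorname{ind}x-\operatorname{ind}y$.

For any $J$, a strip from $x$ to $y$ has energy $\lambda(f(x)-f(y))$, which must be positive. The only pairs of indices that differ by $3$ are $(9,6)$ and $(16,13)$. In both cases the point of higher index has the lower critical value. So $\mathcal M(x,y)=\emptyset$ whenever $\mu(x,y)=3$. ∎
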